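\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathsf A}
\def\B{\mathsf B}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\title[Gelfand-Tsetlin patterns outside the limit shape]{Gelfand-Tsetlin patterns outside the limit shape: an optimal Tracy-Widom bound and uniform asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniformly random Gelfand-Tsetlin pattern with fixed top row, or equivalently the corners of a Haar-rotated Hermitian matrix. Collins and Metcalfe found the asymptotics of its correlation kernel in one corner of the frozen region, for large depth $n$ and with an atom at the top of the limiting spectrum. We prove statements valid for every $n$ and every top row. First, the probability that the largest particle of a row exceeds a point beyond the limit shape is at most the Tracy-Widom tail at $(3S/4)^{2/3}$, where $S$ is an explicit rate. This is best possible for every $S$. Second, in the whole frozen region, interior gaps included, we determine the kernel and the probability of a misplaced particle, with absolute constants in the relative error. In the setting of Collins and Metcalfe this error is $O(1/n)$, and no atom is needed.
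\end{abstract}

\maketitle

\section{Introduction}

\subsection{Patterns and compressions}

Fix real numbers $x_1\ge\dots\ge x_n$, called \emph{nodes}, and conjugate $\mathrm{diag}(x_1,\dots,x_n)$ by a Haar unitary matrix. Let $y_1^{(r)}\ge\dots\ge y_r^{(r)}$ be the eigenvalues of the $r\times r$ corner. These are the particles on row $r$ of a Gelfand-Tsetlin pattern, which is uniformly distributed among the patterns with top row $x$ \cite{Bar}.

Free probability predicts a liquid region that holds almost all the particles. In particular it predicts an edge $e_r$ for row $r$. We ask how likely a particle is to be found outside this region, at a given finite $n$.

\subsection{Earlier work}

The closest work is by Collins and Metcalfe \cite{CM}, who wanted explicit estimates for use in quantum information theory. They let the empirical measure of the nodes converge to a measure with an atom at its right endpoint. They then take two points within $O(n^{-1/2})$ of each other in a region $\mathcal O$ to the right of the liquid region. Their main theorem gives the leading term of the correlation kernel, with relative error $O(n^{1-3\theta})$ for fixed $\theta\in(\frac13,\frac12)$. It requires $n$ to exceed a threshold, which is not evaluated even in their two-atom example. They leave open the part of $\mathcal O$ where, in the absence of an atom, one of the two saddle points disappears.

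Collins and Parraud \cite{CP} later proved an explicit Gaussian tail bound around $e_r$, with a non-sharp exponent and in very high dimension. On the logarithmic scale, large deviations of the top eigenvalue of sums and products of invariant matrices are studied in \cite{GM,MP}. More is known for the classical ensembles: see \cite{LR,BBBK} for tail inequalities and \cite{EKS,BCMS} for precise tail asymptotics. A top row with two distinct values gives the Jacobi ensemble, whose Tracy-Widom limit is in \cite{Col,Joh}.

\subsection{Results, structure and conventions}

Theorem \ref{thmTW} states that for all $n$, $r$, $x$ and all $u\in[e_r,x_1)$,
\[
\PP[y_1^{(r)}>u]\le\PP\big[\mathrm{TW}>(\tfrac34S(u))^{2/3}\big]\le\tfrac1{32}e^{-S(u)}.
\]
Here $\mathrm{TW}$ has the GUE Tracy-Widom law, and $S(u)$ is the exponent of \cite{CM}, computed from the actual top row. No smaller function of $S(u)$ can replace the middle term. Theorem \ref{thmAsy} gives precise two-sided estimates in all frozen regions. It removes the atom, the limiting measure and the threshold on $n$ from the main theorem of \cite{CM}, and it covers the missing-saddle case.

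Section \ref{secPre} contains the statements. Section \ref{secSD} proves theorem \ref{thmAsy} by steepest descent, with the Schwarz-Pick lemma supplying the uniformity. Section \ref{secComp} proves theorem \ref{thmTW} by showing that nodes can be merged, at fixed $S$, in a way that makes an outlier more likely. Section \ref{secQIT} returns to random subspaces.

The determinantal formula is due to Metcalfe \cite{Met}. The root count and the circular contour follow \cite{CM}, and the use of level curves of a rational function with real critical points follows \cite{EG}. The linear problem of section \ref{secComp} is a form of the Riemann-Hilbert problem of \cite{IIKS}. The positivity proved for it is of Hermite-Biehler type, and the deformation is a Loewner-Rauch variation.

Throughout, $C$, $c$ and the constants in $O(\cdot)$ are positive and absolute, except in corollary \ref{corCM} and in the limit taken in section \ref{secProofTW}. We write $\HH$ for the upper half-plane and $[dw]:=dw/2\pi i$.

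\section{Preliminaries and main results}\label{secPre}

\subsection{Determinantal formulae}

Fix $1\le r\le n-1$ and a point $u\in(x_n,x_1)$ which is not a node. Let $N$ be the number of particles on row $r$ in $(u,\infty)$. Put
\[
m:=n-r,\qquad P(w):=\prod_{i=1}^n(w-x_i),\qquad R(w):=\frac{P(w)}{(w-u)^m}.
\]
Let $F:=\log|R|$ on $\R$, and extend $F'=R'/R$ to $\C$. Quantities attached to a second point $(v,\hat r)$ carry a hat.

Suppose that the nodes are distinct, and let $\ell_j(w):=P(w)/((w-x_j)P'(x_j))$. Metcalfe \cite{Met} (see also \cite[section 2.1]{CM}) proved that the particles form a determinantal process with kernel $K=\widetilde K-\phi$, where
\begin{align*}
\widetilde K((u,r),(v,\hat r))&=\sum_{x_j>u}\frac{(x_j-u)^{m-1}}{(m-1)!}\,\ell_j^{(\hat m)}(v),\\
\phi((u,r),(v,\hat r))&=1_{(v>u,\ \hat r>r)}\frac{(v-u)^{\hat r-r-1}}{(\hat r-r-1)!}.
\end{align*}
Let $\mathcal C$ be a union of small circles around the nodes in $(u,\infty)$, and let $\mathcal C'$ be a large circle. By residues,
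\begin{equation}\label{eqK}
\widetilde K((u,r),(v,\hat r))=\frac{\hat m!}{(m-1)!}\oint_{\mathcal C'}\oint_{\mathcal C}\frac{\hat R(w)}{R(z)}\,\frac{[dz][dw]}{(z-u)(w-v)(w-z)}.
\end{equation}
For repeated nodes we take this as the definition of $\widetilde K$.

\begin{lem}\label{lemDet}
Let $D(\kappa):=\E(1-\kappa)^N$. For small $\kappa$ we have $\log D(\kappa)=-\sum_{j\ge1}\kappa^jT_j/j$, where
\begin{equation}\label{eqT}
T_j:=\oint\cdots\oint\prod_{l=1}^j\frac{R(w_l)}{R(z_l)}\,\frac{[dz_l][dw_l]}{(w_l-z_l)(w_l-z_{l+1})},
\end{equation}
with $z_l\in\mathcal C$, $w_l\in\mathcal C'$ and $z_{j+1}=z_1$.
\end{lem}

\begin{proof}
First take distinct nodes. On a single row $\phi=0$, so $K$ has finite rank. Thus $D(\kappa)=\det(I-\kappa K)_{L^2(u,\infty)}$ can be computed from the matrix, indexed by the nodes in $(u,\infty)$, with entries
\[
\int_u^{x_i}\frac{(x_i-y)^{m-1}}{(m-1)!}\,\ell_j^{(m)}(y)\,dy=(x_i-u)^m\oint_{\mathcal C'}\frac{\ell_j(w)[dw]}{(w-u)^m(w-x_i)}.
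\]
(Both sides are the same Taylor remainder.) After a diagonal conjugation,
\begin{equation}\label{eqM}
D(\kappa)=\det(I-\kappa\mathsf M),\qquad \mathsf M_{ij}:=\frac1{R'(x_j)}\oint_{\mathcal C'}\frac{R(w)[dw]}{(w-x_i)(w-x_j)},
\end{equation}
and $\Tr\mathsf M^j=T_j$.

Repeated nodes follow by continuity. Indeed $\prod_i(y_i^{(r)}-u)$ is a real-analytic function on the unitary group which is non-zero at the identity. So almost surely no particle of row $r$ is at $u$, and the law of $N$ is continuous in the nodes.
\end{proof}

\subsection{The frozen region}

Call $(u,r)$ \emph{frozen} if $F'$ has a real root $t$ with $F''(t)>0$. We always assume $t>u$, since reflecting the pattern covers the other case. Let $I$ be the component of $\R\setminus\{u,x_1,\dots,x_n\}$ containing $t$.

\begin{lem}\label{lemRoots}
At a frozen point all roots of $F'$ are real and simple. Apart from $t$ they are local maxima of $F$, and they are:
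\begin{enumerate}
\item one root $s_+<t$ in $I$, if $(u,t)$ contains a node;
\item one root $s_->t$ in $I$, if $(t,\infty)$ contains a node;
\item one root in each interval between consecutive distinct nodes, other than $I$ and the interval containing $u$.
\end{enumerate}
\end{lem}

\begin{proof}
The listed maxima exist because $F\to-\infty$ at the nodes. If there are $k$ distinct nodes, then together with $t$ we have listed $k$ roots. The numerator of $F'$ has degree $k$.
\end{proof}

Conversely, suppose that all roots are real and simple. A parity count shows that two of them share a component, and then one has $F''>0$. So the frozen points are those outside the liquid region and the edge of \cite{CM}, formed with the empirical measure of the nodes.

Let $\Sigma$ consist of those of $s_\pm$ that exist, and put $\nu:=\#\{i:x_i>t\}$. For $s\in\Sigma$ define
\[
S_s:=F(s)-F(t),\qquad M_s:=\frac{e^{-S_s}}{2\pi(t-s)^2\sqrt{F''(t)|F''(s)|}}.
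\]
For $y\in\Sigma\cup\{t\}$ let $\delta(y)$ be the distance from $y$ to the rest of $\Sigma\cup\{t\}\cup\partial I$, and put
\[
\Delta(y):=\delta(y)^2|F''(y)|.
\]
This number plays the role of the large parameter. Let $X_s$ be the set of nodes in $(u,t)$ if $s=s_+$, and in $(t,\infty)$ if $s=s_-$. For a rational function $\psi$ define
\[
\vartheta_s[\psi]:=\sgn(t-s)\sqrt{2\pi|F''(s)|}\;\frac{R(s)}{\psi(s)}\sum_{x\in X_s}\Res_x\frac\psi R .
\]

Finally, with $G:=P'/P$, define
\begin{equation}\label{eqS}
e_r:=\inf_{w>x_1}\Big(w-\frac m{G(w)}\Big),\qquad S(u):=\int_{x_1}^\infty\Big(\frac m{w-u}-G(w)\Big)_+dw\quad(u<x_1).
\end{equation}
The number $e_r$ is the right edge of the free compression of the top row. By Jensen's inequality it is at least the mean $\bar x$ of the nodes. The integrand in \eqref{eqS} is $(-F')_+$, so $S(u)$ is continuous in the nodes and non-decreasing in $u$. It is positive exactly when $u>e_r$. In that case $(u,r)$ is frozen with $t>x_1$, $\nu=0$, $\Sigma=\{s_+\}$ and $S(u)=S_{s_+}$. This is the finite-$n$ version of $\mathcal O$.

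\subsection{Statement of the main results}

Let $K_{\Ai}$ be the Airy kernel, so that $\PP[\mathrm{TW}\le\xi]=\det(I-K_{\Ai})_{L^2(\xi,\infty)}$ \cite{TW}. In the first theorem $u$ is allowed to be a node.

\begin{thm}\label{thmTW}
Take any $n$, any nodes, any row $1\le r\le n-1$ and any $u\in[e_r,x_1)$. Put $S:=S(u)$ and $\xi:=(3S/4)^{2/3}$. Then
\begin{equation}\label{eqTW}
\E(1-\kappa)^N\ge\det(I-\kappa K_{\Ai})_{L^2(\xi,\infty)}\qquad\text{for all }\kappa\in[0,1].
\end{equation}
In particular,
\begin{equation}\label{eqTW2}
\PP[y_1^{(r)}>u]\le\PP[\mathrm{TW}>\xi]\qquad\text{and}\qquad\E N\le\int_\xi^\infty K_{\Ai}(y,y)\,dy .
\end{equation}
For each $S\ge0$, both right-hand sides in \eqref{eqTW2} are the suprema of the left-hand sides over all $(n,x,r,u)$ with $S(u)=S$.
\end{thm}

The last integral equals $\int_0^\infty y\Ai(\xi+y)^2dy$, which is $1/(6\sqrt3\pi)$ at $\xi=0$. For $y>0$ we have the standard bounds $\Ai'(y)\le-\sqrt y\Ai(y)$ and $\Ai(y)^2\le e^{-\frac43y^{3/2}}/(4\pi\sqrt y)$. They give
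\begin{equation}\label{eqSimple}
\PP[y_1^{(r)}>u]\le\E N\le e^{-S}\min\Big\{\frac1{6\sqrt3\,\pi},\frac1{12\pi S}\Big\}\le\frac{e^{-S}}{32}.
\end{equation}

\begin{thm}\label{thmAsy}
Take any $n$, any nodes and any frozen point $(u,r)$.
\begin{enumerate}
\item We have $-\frac1{22}e^{-S_{s_-}}\le\E N-\nu\le\frac1{22}e^{-S_{s_+}}$, where a missing root contributes $0$.
\item If $\Delta(t)\ge1$ then, with $\psi(z)=(t-z)^{-2}$,
\[
\PP[N\ne\nu]=\big(1+O(\Delta(t)^{-1})\big)\sum_{s\in\Sigma}\vartheta_s[\psi]\,M_s .
\]
\item Let $(v,\hat r)$ be a frozen point, on any row, with $|u-v|+|t-\hat t|\le\delta(t)/12$. Suppose that
\[
\Delta_*:=\min\{\delta(t),\hat\delta(\hat t)\}^2\min\{F''(t),\hat F''(\hat t)\}\ge1 .
\]
Then, with $\psi(z)=(z-u)^{-1}(\hat t-z)^{-1}$,
\[
\widetilde K((u,r),(v,\hat r))=\big(1+O(\Delta_*^{-1})\big)\frac{\hat m!}{(m-1)!}\sum_{s\in\Sigma}\frac{\hat R(\hat t)}{R(s)}\,\frac{\vartheta_s[\psi]\,|\psi(s)|}{2\pi(\hat t-v)\sqrt{\hat F''(\hat t)|F''(s)|}} .
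\]
\item In (2) and (3), $c\le\vartheta_s[\psi]\le\sqrt\pi$ and $\vartheta_s[\psi]=1+O(\Delta(s)^{-1})$.
\end{enumerate}
\end{thm}

Near a regular edge $\Delta(t)\sim 8\xi^{3/2}$, so the condition $\Delta(t)\ge1$ removes only a bounded window on the Tracy-Widom scale. We have not computed the absolute constants in (2)--(4).

The term $\phi$ vanishes when $\hat r\le r$. For other pairs of rows, which are the subject of a conjecture in \cite[section 1.3]{CM}, it has to be kept: it equals $1$ when $\hat r=r+1$ and $v>u$.

\subsection{Large $n$, and an example}

Suppose that the nodes stay bounded and that their empirical measure converges to $\mu$, whose support has convex hull $[a,b]$. The region $\mathcal O$ of \cite{CM} consists of the $(\chi,\eta)\in(a,b)\times(0,1)$ for which
\[
f'_{(\chi,\eta)}(w):=\int\frac{\mu[dx]}{w-x}-\frac{1-\eta}{w-\chi}
\]
has a simple root in $(b,\infty)$. As in \cite{CM}, assume that $\limsup x_1$ is smaller than every root in $(b,\infty)$.

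\begin{cor}\label{corCM}
Let $(u,r/n)$ and $(v,\hat r/n)$ tend to $(\chi,\eta)\in\mathcal O$, at any speed. Then parts (2) and (3) of theorem \ref{thmAsy} hold with relative error $O(1/n)$. If $f'_{(\chi,\eta)}$ has two roots in $(b,\infty)$, as it does when $\mu[\{b\}]>0$, then also $\vartheta_s[\psi]=1+O(1/n)$.
\end{cor}

\begin{proof}
By \cite[section 5]{CM} there are at most two roots in $(b,\infty)$, counted with multiplicity, so each is simple. Since $f'_{(\chi,\eta)}>0$ near $+\infty$, we have $f''_{(\chi,\eta)}>0$ at the largest root. Near each root, $F'/n$ and $\hat F'/n$ converge uniformly to $f'_{(\chi,\eta)}$. By Hurwitz's theorem, $t$ and $\hat t$ tend to the largest root and $\delta(t),\hat\delta(\hat t)$ stay bounded below. So $\Delta(t)$ and $\Delta_*$ are of order $n$. If there is a second root, the same argument applies to $\Delta(s)$.
\end{proof}

When there is only one root, the factor $\vartheta_s$ cannot be omitted. For the top row $(1,0,\dots,0)$, with $u$ fixed and $r/n\to\eta\in(0,u)$, it is a single residue and tends to $\sqrt{2\pi}/e$.

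As an example, place $n/4$ nodes at $1$ and $3n/4$ nodes at $-1$. Take $u=\frac12$ and $r/n=\eta=\frac14-\epsilon$. Then $s-u$ and $t-u$ solve $\eta y^2-(1-\eta)y+\frac34(1-\eta)=0$. Therefore
\[
\frac{\partial}{\partial\epsilon}\frac Sn=\log\frac{t-u}{s-u}=2\operatorname{artanh}\sqrt{\frac{4\epsilon}{1-\eta}}\ge4\sqrt\epsilon .
\]
With $\epsilon=1/(4l)$, equation \eqref{eqSimple} gives $\E N\le\frac1{32}\exp(-\frac13nl^{-3/2})$ for every $l>1$ and every admissible $n$. For a slightly perturbed top row, the bound in \cite[section 2.4]{CM} is $Cl\exp(-\frac5{12\sqrt6}nl^{-3/2})$, with $C$ unspecified and $l,n$ large.

\section{Steepest descent at finite $n$}\label{secSD}

In this section $(u,r)$ is frozen, and we translate so that $u=0$. Thus $\delta(y)\le y$ for $y\in\Sigma\cup\{t\}$.

\subsection{Behaviour near the roots}

\begin{lem}\label{lemLoc}
Let $y\in\Sigma\cup\{t\}$ and $s\in\Sigma$.
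\begin{enumerate}
\item On $|z-y|\le\delta(y)/2$ we have $F'(z)=F''(y)(z-y)q(z)$, where $q$ is holomorphic, $q(y)=1$ and $|q|\le32$. For real $z$, $q(z)\ge1/32$.
\item $M_s\le1/(\pi\Delta(t))$.
\item $|R(w)|\le|R(t)|\exp(-\frac12F''(t)|w-t|^2)$ when $|w|=t$.
\item $|R(z)|<|R(s)|$ when $|z|=\sqrt{st}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $Q$ be the monic polynomial with roots $\Sigma\cup\{t\}$. Take $j=2$ if $s_+$ exists, and $j=1$ otherwise. The function $z^jF'/Q$ vanishes at infinity and has poles only at the nodes, so
\[
F'(z)=\frac{Q(z)}{z^j}\sum_i\frac{x_i^j}{Q(x_i)(z-x_i)} .
\]
For $z\in I$ the terms of the sum are all positive if $\Sigma=\{s_+\}$, and all negative in the other two cases. Hence $q$ is a convex combination of products of at most five factors $((z-b)/(y-b))^{\pm1}$, each with $b$ real and $|y-b|\ge\delta(y)$. This gives (1).

For (2), partial fractions likewise give
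\[
H(z):=\frac{z^2F'(z)}{(z-s)(z-t)}=\sum_i\frac{x_i^2}{(x_i-s)(x_i-t)}\,\frac1{z-x_i},
\]
with positive coefficients. So $H$ decreases on $I$, and
\[
s^2|F''(s)|=(t-s)H(s)\ge(t-s)H(t)=t^2F''(t).
\]
Since $\min\{t,|t-s|\}\ge\delta(t)$, we have $t(t-s)^2/s\ge\delta(t)^2/2$. This gives (2).

For (3), note that
\[
\log\frac{|te^{i\theta}-x_i|}{|t-x_i|}\le\frac{x_it(1-\cos\theta)}{(t-x_i)^2},\qquad\sum_i\frac{x_i}{(t-x_i)^2}=-(zF')'(t)=-tF''(t),
\]
and sum over $i$.

For (4), let $z=\sqrt{st}\,e^{i\theta}$ with $0<\theta<\pi$. Then $(z-s)(z-t)/z$ is negative and $\im H(z)<0$. Hence $\partial_\theta\log|R(z)|=-\im(zF'(z))<0$, and so $|R(z)|\le|R(\sqrt{st})|<|R(s)|$.
\end{proof}

\subsection{The contours}

By lemma \ref{lemRoots}, $R$ has no zeros, poles or critical points in $\HH$. The set $\{z\in\HH:R(z)\in\R\}$ is therefore a finite union of disjoint arcs. Along each arc $R$ is monotone, and the endpoints are critical points of $R$ in $\R\cup\{\infty\}$.

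Let $\gamma^+$ be the arc leaving $t$, along which $|R|$ decreases. Let $\Gamma_s^+$ be the arc leaving $s\in\Sigma$, along which $|R|$ increases. Adding their mirror images gives contours $\gamma$ and $\Gamma_s$, which we orient upwards at $t$ and $s$. Let $\mathfrak g(w,z):=\log|(w-\bar z)/(w-z)|$ be the Green function of $\HH$.

\begin{lem}\label{lemCont}
The following hold for $s\in\Sigma$.
\begin{enumerate}
\item $\Gamma_s^+$ ends at $0$ if $s<t$, and at $\infty$ if $s>t$. Its distance from the circle $|w|=t$ is at least $\delta(t)/3$. The arc $\gamma^+$ ends at a point $t'<0$.
\item There is a holomorphic map $z:\{\re\omega>0\}\to\HH$ with $R(z(\omega))=R(s)(1+\omega^2)$ which takes $(0,\infty)$ onto $\Gamma_s^+$. It extends holomorphically to $0$, with $z(0)=s$ and $z'(0)=i\sqrt{2/|F''(s)|}$.
\item $\mathfrak g(w,z)\le\log(1+\sqrt2)$ for all $w\in\gamma^+$ and $z\in\Gamma_s^+$.
\end{enumerate}
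\end{lem}

\begin{proof}
We begin with (1). If $\Gamma_s^+$ did not end at a pole, it would end at a root of $F'$ with $F''>0$ and $F>F(s)$. There is no such root. By lemma \ref{lemLoc}(4) the arc does not cross $|z|=\sqrt{st}$, which identifies the pole. Also $|t-\sqrt{st}|\ge\delta(t)/(1+\sqrt2)$.

The arc $\gamma^+$ cannot end at a pole or cross an arc $\Gamma_s^+$. The only positive points it can reach lie in the two intervals of monotonicity of $F$ adjacent to $t$. There $|R|\ge|R(t)|$, so $t'<0$.

For (2), note that $R$ is real or infinite on $\partial\HH$. Hence $R:\HH\cap R^{-1}(\pm\HH)\to\pm\HH$ is proper and locally injective, so it is a covering. The inverse branch of $R/R(s)$ defined near $(1,\infty)$ by $\Gamma_s^+$ therefore extends to $\C\setminus(-\infty,1]$, with values in $\HH$. Compose it with $1+\omega^2$. The behaviour at $0$ follows from $F''(s)<0$.

For (3), let $L:=\log(R/R(t))$ on $\HH$, with the branch that is real on $I$. Then $\im L$ is bounded and harmonic, and it vanishes on our arcs. Its boundary values are
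\[
\pi\big(\#\{i:x_i>y\}-\nu-m1_{(y<0)}\big),\qquad y\in\R .
\]
These are non-increasing on each half-line. As $\im L=0$ along $\gamma^+$, they are non-negative on $(-\infty,t')\cup(0,t)$ and non-positive on $(t',0)\cup(t,\infty)$.

The arcs $\Gamma_{s_-}^+,\gamma^+,\Gamma_{s_+}^+$ cut $\HH$ into at most four regions. By the maximum principle, $\im L$ has the signs $-,+,-,+$ on them, reading from right to left along $I$. Also $L>0$ on each $\Gamma_s^+$ and $L<0$ on $\gamma^+$. So a branch of $(-L)^{1/4}$ maps $\HH$ into $\HH$. It takes $\gamma^+$ into the ray of argument $\pi/2$, and $\Gamma_s^+$ into a ray of argument $\pi/2\pm\pi/4$. By the Schwarz-Pick lemma,
\[
\mathfrak g(w,z)\le\sup_{\rho>0}\mathfrak g(i\rho,e^{i\pi/4})=\log(1+\sqrt2).\qedhere
\]
\end{proof}

\subsection{The single integrals}

\begin{lem}\label{lemW}
Let $0<d\le\delta(t)$ and $\Delta:=d^2F''(t)\ge1$. Let $z$ have distance at least $d/6$ from the circle $|w|=t$. Let $\Xi(w)$ be $(w-z)^{-2}$ or $w^{-1}(w-z)^{-1}$. Then
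\[
\oint_{|w|=t}R(w)\Xi(w)[dw]=\frac{R(t)\Xi(t)}{\sqrt{2\pi F''(t)}}\big(1+O(\Delta^{-1})\big).
\]
\end{lem}

\begin{proof}
Put $w=te^{i\theta}$ and $\tau=t\sqrt{F''(t)}\,\theta$, with $|\theta|\le\pi$. For $|\tau|\le c\sqrt\Delta$, lemma \ref{lemLoc}(1) and Cauchy's estimates give
\[
\log\frac{R(w)}{R(t)}=-\frac{\tau^2}2+b_3\tau^3+O\Big(\frac{\tau^4}\Delta\Big),\qquad\frac{w\Xi(w)}{t\Xi(t)}=1+b_1\tau+O\Big(\frac{\tau^2}\Delta\Big),
\]
where $b_1,b_3=O(\Delta^{-1/2})$. On $|\tau|\le c\Delta^{1/6}$ the normalised integrand is therefore
\[
e^{-\tau^2/2}\big(1+b_1\tau+b_3\tau^3+O((1+\tau^6)/\Delta)\big),
\]
and the odd terms integrate to zero. Elsewhere it is $O((1+\tau^2)e^{-2\tau^2/\pi^2})$, by lemma \ref{lemLoc}(3) and the inequality $|t-z|/|w-z|\le1+6|w-t|/d$.
\end{proof}

The next lemma needs no Gaussian approximation at $s$. This is why no atom is required.

\begin{lem}\label{lemZ}
Let $s\in\Sigma$, and let $\psi(z)$ be $(t-z)^{-2}$, or $z^{-1}(\hat t-z)^{-1}$ with $|\hat t-t|\le\delta(t)/12$. Put $Z:=\psi(s)/(R(s)\sqrt{2\pi|F''(s)|})$. Then:
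\begin{enumerate}
\item $\int_{\Gamma_s}(\psi/R)[dz]=\vartheta_s[\psi]Z$, and $\frac1{2\pi}\int_{\Gamma_s}|\psi/R||dz|\le\sqrt\pi|Z|$.
\item $\vartheta_s[\psi]\ge c$ if $\Delta(t)\ge1$.
\item $\vartheta_s[\psi]=1+O(\Delta(s)^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity in (1) is the residue theorem, since $\psi/R$ is regular at $0$ and is $O(z^{-3})$ at infinity. Next write $\psi=\pm\varphi'$. In the first case take $\varphi=1/(t-z)$. In the second take
\[
\varphi=\frac1{\hat t}\log\frac z{\hat t-z}\quad\text{if }s<t,\qquad\varphi=\frac1{\hat t}\log\frac{z-\hat t}z\quad\text{if }s>t .
\]
In all cases $\varphi$ maps $\HH$ into $\HH$ and is real near $s$. Thus $h(\omega):=\im\varphi(z(\omega))$ is positive and harmonic in the right half-plane, with $h(0)=0$.

For $\omega>0$ the Schwarz-Pick lemma gives $|(\varphi\circ z)'(\omega)|\le h(\omega)/\omega$. In particular $h(\omega)/\omega$ is non-increasing. Therefore
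\begin{equation}\label{eqSP}
\Big|\frac{\psi(z(\omega))z'(\omega)}{R(z(\omega))}\Big|\le\frac{h'(0)}{|R(s)|(1+\omega^2)}=\frac{2\sqrt\pi\,|Z|}{1+\omega^2}.
\end{equation}
Integrating over both halves of $\Gamma_s$ proves (1).

For (2), symmetry and an integration by parts give
\[
\vartheta_s[\psi]=\frac2{\sqrt\pi\,h'(0)}\int_0^\infty\frac{2\omega h(\omega)}{(1+\omega^2)^2}\,d\omega .
\]
Let $t_*$ be the point between $t$ and $s$ at distance $\delta(t)/4$ from $t$. Lemma \ref{lemLoc}(1) gives $F(s)-F(t_*)\ge c\Delta(t)$. Hence $\omega_0^2:=1-R(t_*)/R(s)\ge c$. On the segment $i(-\omega_0,\omega_0)$ the map $z$ continues as the real inverse of $R$ on either side of $s$, so $h$ vanishes there. The Poisson representation then reads
\[
\frac{h(\omega)}\omega=\sigma_0+\int_{|y|\ge\omega_0}\frac{\sigma[dy]}{\omega^2+y^2}\qquad(\omega>0),
\]
with $\sigma_0\ge0$ and $\sigma$ a positive measure. So $h(\omega)\ge\frac12h'(0)\omega$ on $(0,\omega_0)$, which proves (2).

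For (3) we may assume that $\Delta(s)$ is large, by (1). Define $\tau$ by $R(z)=R(s)e^{\tau^2/2}$, with $\tau>0$ on $\Gamma_s^+$. By lemma \ref{lemLoc}(1),
\[
\tau=-i\sqrt{|F''(s)|}\,(z-s)\big(1+O(|z-s|/\delta(s))\big)\qquad\text{for }|z-s|\le c\delta(s).
\]
The poles of $\psi$ are at distance at least $\frac{11}{12}\delta(s)$ from $s$. So $\psi(z)\,dz/d\tau$, divided by its value at $\tau=0$, is holomorphic and $O(1)$ on a disc $|\tau|\le2c\sqrt{\Delta(s)}$. On $|\tau|\le c\sqrt{\Delta(s)}$ it is thus $1+b\tau+O(\tau^2/\Delta(s))$. Integrating against $e^{-\tau^2/2}$ gives $1+O(\Delta(s)^{-1})$. The rest of $\Gamma_s$ contributes $O(e^{-c\Delta(s)})$, by \eqref{eqSP} and $1+\omega^2=e^{\tau^2/2}$.
\end{proof}

\subsection{Proof of theorem \ref{thmAsy}}

Part (4) is contained in lemma \ref{lemZ}. For the other parts define
\[
E_s:=\oint_{|w|=t}\int_{\Gamma_s}\frac{R(w)}{R(z)}\,\frac{[dz][dw]}{(w-z)^2}.
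\]
We will show:
\begin{enumerate}
\item[(i)] $\E N=\nu+E_{s_+}-E_{s_-}$.
\item[(ii)] $0\le E_s\le e^{-S_s}/22$.
\item[(iii)] $|\PP[N\ne\nu]-\sum_sE_s|\le C(1+\Delta(t)^{-1})^2(\sum_sM_s)^2$.
\end{enumerate}
Part (1) follows from (i) and (ii). If $\Delta(t)\ge1$, lemmas \ref{lemW} and \ref{lemZ}(1) give $E_s=M_s(\vartheta_s[\psi]+O(\Delta(t)^{-1}))$. Part (2) then follows from (iii), part (4) and lemma \ref{lemLoc}(2). By continuity it suffices to prove (i)--(iii) for distinct nodes.

For (i), move $\mathcal C'$ in \eqref{eqM} to the circle $|w|=t$, and call the resulting matrix $\mathsf E$. A pole is crossed only when $i=j$ and $x_i>t$. Hence $\mathsf M=\Pi+\mathsf E$, where $\Pi$ is the diagonal projection onto the $\nu$ nodes beyond $t$. By residues, $\sum_{x_i\in X_s}\mathsf E_{ii}=\sgn(t-s)E_s$. Since $\E N=\Tr\mathsf M$, this proves (i).

For (ii), replace the circle by $\gamma$. On $\gamma\times\Gamma_s$ both $R(w)/R(t)$ and $R(s)/R(z)$ lie in $[0,1]$. The set where the first exceeds $\lambda$ is an arc from $\bar w_\lambda$ to $w_\lambda$, with $w_\lambda=t'$ if it is all of $\gamma$. The set where the second exceeds $\lambda'$ is an arc from $\bar z_{\lambda'}$ to $z_{\lambda'}$. The integral of $(w-z)^{-2}=\partial_w\partial_z\log(w-z)$ over these two arcs is real, and equals $-2\mathfrak g(w_\lambda,z_{\lambda'})$. By Fubini's theorem,
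\[
E_s=\frac{e^{-S_s}}{2\pi^2}\int_0^1\!\!\int_0^1\mathfrak g(w_\lambda,z_{\lambda'})\,d\lambda\,d\lambda' .
\]
Now use lemma \ref{lemCont}(3) and $\log(1+\sqrt2)/(2\pi^2)<1/22$.

For (iii), let $|\zeta|=1$. Then
\[
\E\zeta^{N-\nu}=\zeta^{-\nu}\det(I+(\zeta-1)\mathsf M)=\det(I+\mathsf{JE}),
\]
where $\mathsf J$ is diagonal, with entry $\zeta-1$ on $X_{s_+}$ and $1-\zeta^{-1}$ on $X_{s_-}$. The trace of $(\mathsf{JE})^j$ is the integral \eqref{eqT} over $|w_l|=t$ and $z_l\in\bigcup_s\Gamma_s$, with a weight of modulus at most $2$ for each $z_l$. On these contours lemma \ref{lemCont}(1) gives
\begin{equation}\label{eqSep}
\frac1{|w-z|}\le\frac{1+3|w-t|/\delta(t)}{|t-z|}.
\end{equation}
With this bound the integral factorises. Lemmas \ref{lemLoc}(3) and \ref{lemZ}(1) then yield $|\Tr(\mathsf{JE})^j|\le\rho^j$, where $\rho:=C(1+\Delta(t)^{-1})\sum_sM_s$. Hence
\[
\E\zeta^{N-\nu}=1+(\zeta-1)E_{s_+}+(\zeta^{-1}-1)E_{s_-}+O(\rho^2).
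\]
For $\rho\le\frac12$ this comes from expanding the logarithm of the determinant, and for $\rho>\frac12$ it is trivial. Averaging over $\zeta$ proves (iii).

It remains to prove part (3). In \eqref{eqK}, move $\mathcal C'$ to the circle $|w-v|=\hat t-v$. The residue at $w=z$ is $z^{m-1}(z-v)^{-\hat m-1}$, which has no pole at a node, so it contributes nothing. The new circle lies within $\delta(t)/6$ of the circle $|w|=t$. We may therefore deform $\mathcal C$ to $\sum_s\sgn(t-s)\Gamma_s$, which is at distance at least $\delta(t)/6$ from it.

Apply lemma \ref{lemW} at the point $(v,\hat r)$, with $d=\min\{\delta(t),\hat\delta(\hat t)\}$, and then apply lemma \ref{lemZ}. Since $\sgn(t-s)\psi(s)=|\psi(s)|$, the main terms all have the same sign. The error is therefore relative to their sum. \qed

\section{Comparison of top rows}\label{secComp}

Until the last step of this section, $u=0$ is not a node, $S=S(0)>0$, and $\kappa\in[0,1)$. Write $s=s_+$ and $\Gamma^+=\Gamma_s^+$. Define
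\[
\A g(y):=\oint_{\mathcal C'}\frac{R(w)g(w)}{w-y}[dw],\qquad\B f(y):=\oint_{\mathcal C}\frac{f(z)}{R(z)(y-z)}[dz],
\]
for $y$ inside $\mathcal C'$ and outside $\mathcal C$ respectively. For the rational functions used below, $\A g$ is the polynomial part of $Rg$, and $\B f$ is the sum of the principal parts of $f/R$ at the positive nodes. The operator $\B\A$ has finite rank and $\Tr(\B\A)^j=T_j$. So $\det(I-\kappa\B\A)=D(\kappa)>0$.

\subsection{A positivity property}

Call $(f,g)$ \emph{admissible} if:
\begin{itemize}
\item $f$ is a polynomial, and $g$ is rational with poles only at positive nodes;
\item $g$ and $f-Rg$ are finite at infinity;
\item $g-\kappa f/R$ is finite at the positive nodes.
\end{itemize}
Let $(\alpha,\beta)$ be the value of $(f-Rg,g)$ at infinity. The conditions say that $f=\alpha+\A g$ and $g=\beta+\kappa\B f$. As $D(\kappa)\ne0$, there is exactly one admissible pair for each $(\alpha,\beta)$. It depends continuously on $(\kappa,\alpha,\beta)$, and it is real when $\alpha$ and $\beta$ are.

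Put
\[
(f_1,g_1):=(f-Rg,g),\qquad(f_2,g_2):=(f,g),\qquad(f_3,g_3):=(f,g-\kappa f/R).
\]
For two admissible pairs, $f_j\tilde g_j-\tilde f_jg_j$ does not depend on $j$. It thus has no poles on the sphere, and equals the constant $\alpha\tilde\beta-\tilde\alpha\beta$. In particular, for a non-zero pair, $f_j$ and $g_j$ have no common zero at a point where the $j$-th versions of all admissible pairs are holomorphic.

\begin{lem}\label{lemPos}
Let $\kappa\in(0,1)$, and let $(f,g)$ be a non-zero real admissible pair. Then $f'g-fg'>0$ at every root of $F'$.
\end{lem}

\begin{proof}
The arcs $\gamma^+$ and $\Gamma^+$ cut $\HH$ into three regions: $V_1$ outside $\gamma^+$, $V_2$ between the arcs, and $V_3$ inside $\Gamma^+$. The pair $(f_j,g_j)$ is holomorphic and non-vanishing near the closure of $V_j$ in the sphere. Put
\[
U_j:=\im(f_j\bar g_j),\qquad\Psi_j:=f_j/g_j,\qquad W_j:=f_j'g_j-f_jg_j' .
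\]
Then
\begin{equation}\label{eqJump}
\begin{aligned}
U_1&=U_2-|g|^2\im R, & U_3&=U_2-\kappa|f/R|^2\im R,\\
W_1&=W_2-g^2R', & W_3&=W_2+\kappa f^2(1/R)'.
\end{aligned}
\end{equation}
Let $U$ be the continuous function on $\HH$ equal to $U_j$ on $V_j$. We have $\im R>0$ on the $V_1$ side of $\gamma^+$ and on the $V_3$ side of $\Gamma^+$, and $\im R<0$ on their other sides. (This holds near $t$ and $s$, and $R'\ne0$ along the arcs.) Therefore
\begin{equation}\label{eqMin}
U=\min\{U_1,U_2\}\ \text{ near }\gamma^+,\qquad U=\min\{U_2,U_3\}\ \text{ near }\Gamma^+ .
\end{equation}

We argue by continuity on the connected parameter set
\[
\{(\kappa,\alpha,\beta)\in[0,1)\times\R^2:\alpha^2+\beta^2=1,\ (\kappa,\beta)\ne(0,0)\}.
\]
On this set $g\not\equiv0$, because $g\equiv0$ forces $\beta=0$, $f=\alpha$ and then $\kappa=0$. The condition that $U\ge0$ on $\HH$ is closed. It holds at $(0,0,1)$, where $g\equiv1$ and $U$ is superharmonic with zero boundary values. Assuming $U\ge0$, we will show:
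\begin{enumerate}
\item[(i)] $U>0$ on $\HH$.
\item[(ii)] $W_j>0$ on $\overline{V_j}\cap(\R\cup\{\infty\})$, where at infinity we differentiate in the coordinate $-1/w$.
\end{enumerate}
The function $U_j(w)(1+|w|^2)/\im w$ extends to the compact set $\overline{V_j}$, continuously in $w$ and the parameters. Statements (i) and (ii) say that it is strictly positive. So the condition $U\ge0$ is also open, and (ii) holds for all parameters. By \eqref{eqJump} the three $W_j$ agree at a root of $F'$, so the lemma follows.

To prove (i), suppose that $U(w_0)=0$ with $w_0\in\overline{V_j}\cap\HH$. By \eqref{eqMin}, $U_j\ge0$ on a full neighbourhood of $w_0$. So $\Psi_j$ maps this neighbourhood into the closed upper half-sphere, and it maps $w_0$ to the boundary. By the open mapping theorem $\Psi_j$ is constant. Hence the zero set of $U$ is open, and so it is all of $\HH$. Then $\Psi_1$ and $\Psi_2$ are finite constants, which contradicts $\Psi_2-\Psi_1=R$.

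To prove (ii), first let $y$ be a boundary point other than $t,t',s,0$. The real rational function $\Psi_j$ maps a half-disc at $y$ into $\HH$. It is therefore locally injective and increasing at $y$, which means $W_j(y)>0$.

Next let $y\in\{t,t'\}$. Here $R'(y)=0$, so $W_1(y)=W_2(y)$. If $g(y)\ne0$, then by \eqref{eqMin} the function $U/|g|^2$ is positive and superharmonic on a half-disc at $y$. Hopf's lemma gives
\[
W_2(y)=\lim_{\epsilon\downarrow0}U(y+i\epsilon)/\epsilon>0 .
\]
If $g(y)=0$, then $\Psi_1$ and $\Psi_2$ have the same leading term $b(w-y)^{-k}$ with $k\ge1$. Positivity of $U$ in all directions forces $k=1$ and $b<0$. Again $W_2(y)>0$.

The points $s$ and $0$ are critical points of $1/R$. They are treated in the same way, using $-1/\Psi_3=-1/\Psi_2+\kappa/R$ and $U/|f|^2$.
\end{proof}

\subsection{Merging nodes}

\begin{lem}\label{lemVar}
Let $p$ be a root of $F'$, and put $\mathsf v(w):=\frac1p+\frac1{w-p}$. If the nodes move with velocities $\dot x_i=-\mathsf v(x_i)$, then $\dot R=\mathsf vR'$ and $\dot D(\kappa)\le0$.
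\end{lem}

\begin{proof}
The function $\mathsf vF'$ is regular at $0$ and $p$, and it vanishes at infinity. So it equals $\sum_i\mathsf v(x_i)/(w-x_i)=\dot R/R$.

Take $p$ inside $\mathcal C'$ and outside $\mathcal C$. Differentiate \eqref{eqT} and integrate by parts in each variable. The effect is to replace the $2j$ factors $1/(w-z)$, one at a time, by
\begin{align*}
\frac{\mathsf v(w)-\mathsf v(z)}{(w-z)^2}-\frac{\mathsf v'(w)+\mathsf v'(z)}{2(w-z)}&=\frac{w-z}{2(w-p)^2(z-p)^2}\\
&=\frac12(\partial_y-\partial_{y'})\frac1{(w-y)(y'-z)}\Big|_{y=y'=p}.
\end{align*}
The $2j$ resulting terms are equal. Put $k_{y'}(y):=1/(y'-y)$. Summing over $j$ gives
\begin{equation}\label{eqVar}
\frac{\dot D}D=-(\partial_y-\partial_{y'})\mathcal G(p,p),\qquad\mathcal G(\cdot,y'):=\sum_{j\ge1}(\kappa\A\B)^jk_{y'}=\A g_{y'},
\end{equation}
where $g_{y'}:=\kappa(I-\kappa\B\A)^{-1}\B k_{y'}$. This holds first for small $\kappa$. Both $\dot D/D$ and $\A g_{y'}$ are rational in $\kappa$, so it holds on $[0,1)$ with $\mathcal G(\cdot,y')=\A g_{y'}$.

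Choose real admissible pairs $(f,g)$ and $(\tilde f,\tilde g)$ with values $(1,0)$ and $(0,1)$ at $p$. Then $f\tilde g-\tilde fg\equiv1$. The pair
\[
y\mapsto(y'-y)\big(k_{y'}(y)+\A g_{y'}(y),\ g_{y'}(y)\big)
\]
is admissible and equals $(1,0)$ at $y=y'$. Comparing first components,
\[
1+(y'-y)\mathcal G(y,y')=f(y)\tilde g(y')-\tilde f(y)g(y').
\]
Apply $\partial_y\partial_{y'}$ at $(p,p)$. Then \eqref{eqVar} becomes
\[
\dot D/D=-(f'\tilde g'-\tilde f'g')(p).
\]
The Wronskian at $p$ of the pair $\lambda(f,g)+\lambda'(\tilde f,\tilde g)$ is the quadratic form
\[
-g'(p)\lambda^2+(f'-\tilde g')(p)\lambda\lambda'+\tilde f'(p)\lambda'^2 .
\]
Since $(f'+\tilde g')(p)=0$, its determinant is $(f'\tilde g'-\tilde f'g')(p)$. For $\kappa>0$ this is positive by lemma \ref{lemPos}, and for $\kappa=0$ there is nothing to prove.
\end{proof}

\begin{lem}\label{lemMerge}
There is a top row with the same numbers of positive and of negative nodes, taking only one positive and one negative value, with the following property. On row $r$ it has the same $S$, and its $D(\kappa)$ is no larger for any $\kappa\in[0,1)$.
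\end{lem}

\begin{proof}
Suppose that $a$ and $a'$ are consecutive distinct nodes of the same sign, with $|a|<|a'|$. Let $p$ be the root of $F'$ between them. It is simple, so it depends smoothly on the nodes. Solve
\[
\dot x_i=x_i\,\frac{p+x_i}{p-x_i}=-2p^2\mathsf v(x_i)-x_i .
\]
The last term is a dilation, which changes neither $D$ nor $S$. By lemma \ref{lemVar}, $D(\kappa)$ is non-increasing. Also $S=F(s)-F(t)$ is constant, because $\mathsf vF'$ vanishes at $s$ and $t$.

The quantity $\log(a'/a)$ decreases at a rate greater than $2$. This rate also exceeds the speed of every $\log|x_i|$: nodes of the other sign have speed less than $1$, and nodes of the same sign are slower the further they are from $p$. Hence the maximal solution ends in finite time, and each node converges to a finite non-zero limit. The limiting row has the same $S>0$. It must have fewer distinct nodes, since otherwise the solution could be continued. Repeat finitely many times.
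\end{proof}

\subsection{Proof of theorem \ref{thmTW}}\label{secProofTW}

Call a configuration \emph{standard of order $k$} if it has $2k$ nodes at some $a>0$ and $2k$ nodes at some $-b<0$, with $r=k$ and $u=0$. We will show:
\begin{enumerate}
\item[(i)] There are standard configurations of order $k\to\infty$ with $S_k\to S$ and $D_k(\kappa)\le D(\kappa)+1/k$.
\item[(ii)] For any standard configurations with $S_k\to S>0$, we have
\[
D_k(\kappa)\to\det(I-\kappa K_{\Ai})_{L^2(\xi,\infty)}\quad\text{for }\kappa\in(0,1],\qquad\E N\to\int_\xi^\infty K_{\Ai}(y,y)\,dy .
\]
\end{enumerate}

For (i), let $n_+$ be the number of positive nodes, and take $k$ large. Add $k_1:=2k-n_+$ nodes at $\epsilon$, $k_2:=k-m+n_+$ nodes at $-\epsilon$, and $k_3:=k-r$ nodes at $-1/\epsilon$. There are now $2k$ nodes of each sign. For row $k$ the new function $R$ is a constant multiple of
\[
R(w)(1-\epsilon/w)^{k_1}(1+\epsilon/w)^{k_2}(1+\epsilon w)^{k_3}.
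\]
Let $\epsilon\to0$ with $k$ fixed. The simple roots $s$ and $t$ persist, so the new $S$ tends to the old one.

In \eqref{eqT} take as $z$-contour the circle with diameter $[0,x_1+1]$, and as $w$-contour a fixed circle around it. On the former, $|1\pm\epsilon/z|\ge\frac12$ for small $\epsilon$. So each $T_j$ converges to its old value by dominated convergence, and hence so does the polynomial $D$. Choose $\epsilon$ small and apply lemma \ref{lemMerge}. This proves (i).

For (ii), a standard configuration has
\[
F'(w)=k\,\frac{w^2-(b-a)w+3ab}{w(w-a)(w+b)}.
\]
After a dilation, $s=1-h$ and $t=1+h$, where $b-a=2$ and $3ab=1-h^2$. The denominator is bounded on $[s,t]$, so $S_k\ge ckh^3$ and $h\to0$. Put $w=1+\lambda\tilde w$, where $k\lambda^3=(1-a)(1+b)$. Then $S_k\sim\frac43(h/\lambda)^3$, so $h^2/\lambda^2\to\xi$ and $\Delta(t)\to8\xi^{3/2}$. Moreover, locally uniformly,
\[
\log\frac{R(w)}{R(1)}\to\frac{\tilde w^3}3-\xi\tilde w .
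\]

In \eqref{eqT} use the circle $|w|=t$, parametrised by $\tau$ as in lemma \ref{lemW}, and the contour $\Gamma_s$, parametrised by $\omega\in\R$. After rescaling, these parametrisations converge pointwise together with their derivatives. The limits are the line $\sqrt\xi+i\R$ and the left branch of the hyperbola $3(\re z)^2-(\im z)^2=3\xi$. By \eqref{eqSep}, \eqref{eqSP} and lemma \ref{lemLoc}(3), the integrand is dominated by
\[
C^j\prod_{l=1}^j\frac{(1+\tau_l^2)e^{-2\tau_l^2/\pi^2}}{1+\omega_l^2},
\]
with $C$ depending only on $S$. So $|T_j|\le C^j$, and $T_j$ converges to the integral \eqref{eqT} over the limiting contours, with $R(w)=e^{w^3/3-\xi w}$.

On these contours,
\[
K_{\Ai}(y,y')=\iint\frac{e^{w^3/3-yw}}{e^{z^3/3-y'z}}\,\frac{[dz][dw]}{w-z},\qquad\int_\xi^\infty e^{-y(w-z)}dy=\frac{e^{-\xi(w-z)}}{w-z}.
\]
The limit of $T_j$ is therefore the trace of $K_{\Ai}^j$ on $L^2(\xi,\infty)$. This proves (ii) for $\E N=T_1$ and for small $\kappa$. Since $|D_k|\le1$ on the disc $|1-\kappa|<1$, Vitali's theorem completes (ii).

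Together, (i) and (ii) give \eqref{eqTW} for $\kappa\in(0,1)$, and so for $\kappa\in[0,1]$ by continuity. If $u$ is a node or $u=e_r$, apply this at non-nodes $u'\downarrow u$. Here we use that $S(u')\ge S(u)$ and that the right-hand side of \eqref{eqTW} is non-decreasing in $\xi$. Taking $\kappa=1$, and differentiating at $\kappa=0$, gives \eqref{eqTW2}.

For optimality, fix $S>0$. Every small $h>0$ defines a standard configuration with $S_k/k$ positive, independent of $k$, continuous in $h$, and tending to $0$ with $h$. So for large $k$ we can choose $h$ with $S_k=S$, and (ii) applies. The case $S=0$ follows by moving $u$ down to $e_r$ in these examples and letting $S\downarrow0$. \qed

\section{An application to random subspaces}\label{secQIT}

The rate $S$ has a lower bound that does not depend on the shape of the spectrum.

\begin{cor}\label{corQ}
For all nodes, all $1\le r\le n-1$ and all $\varepsilon\ge0$,
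\[
\PP\big[y_1^{(r)}>e_r+\varepsilon(e_r-\bar x)\big]\le\tfrac1{32}\exp\big(-r(\varepsilon-\log(1+\varepsilon))\big).
\]
\end{cor}

\begin{proof}
Put $u:=e_r+\varepsilon(e_r-\bar x)$. We may assume $u<x_1$, and then the infimum in \eqref{eqS} is attained at some $w_*$. By the Cauchy-Schwarz inequality, $\rho(w):=w-n/G(w)$ is non-increasing on $(x_1,\infty)$, with limit $\bar x$. Put $q_*:=G(w_*)$ and $\rho_*:=\rho(w_*)\ge\bar x$. Then $e_r=\rho_*+r/q_*$, so $u-\rho_*\ge(1+\varepsilon)r/q_*$. Also $G^{-1}(q)\le\rho_*+n/q$ for $q\le q_*$.

The integral \eqref{eqS} is the area between two decreasing graphs. Computing it along the other axis gives
\begin{align*}
S(u)=\int_0^\infty\Big(u+\frac mq-G^{-1}(q)\Big)_+dq&\ge r\int_{q_*/(1+\varepsilon)}^{q_*}\Big(\frac{1+\varepsilon}{q_*}-\frac1q\Big)dq\\
&=r(\varepsilon-\log(1+\varepsilon)).
\end{align*}
Now use \eqref{eqSimple}.
\end{proof}

Let $A$ be a positive $k\times k$ matrix, and let $p$ be a uniformly random projection of rank $d<kn$ on $\C^k\otimes\C^n$. The corresponding edge is the free compressed norm $\|A\|_{d/kn}$ of \cite{CM,CP}. Since $\bar x\ge0$, corollary \ref{corQ} gives, in all dimensions,
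\[
\PP\big[\|p(A\otimes1_n)p\|>(1+\varepsilon)\|A\|_{d/kn}\big]\le\tfrac1{32}\,e^{-d(\varepsilon-\log(1+\varepsilon))}.
\]
This is an explicit upper-tail estimate of the kind sought in \cite[section 6]{CM}. For comparison, the estimate in \cite{CP} for an additive deviation $\varepsilon$, with $\Tr A=1$, requires $kn\ge2^{31}\log^2(kn)\,\varepsilon^{-4}$.

\end{document}
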